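\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{On strong liftings for separable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a strictly positive Radon probability $\mu$ on a compact space must have a strong lifting, in terms of the density
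character of~$L_1(\mu)$. All such measures with $L_1(\mu)$ separable have a strong lifting if and only if the additivity and the cofinality
of the Lebesgue null ideal are equal. This settles a problem of Fremlin. When the equality fails, there is a counterexample on a first countable compact space.
For density character at most~$\omega_1$, the exact condition is that the null ideal has cofinality~$\omega_1$.
We also show that, consistently, there is a separable measure without a strong lifting on a compact space of weight~$\omega_1$,
the smallest weight possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Radon probability on a compact Hausdorff space~$K$, with complete domain~$\Sigma_\mu$ and measure algebra~$\fA_\mu$.
We write $E^\bullet\in\fA_\mu$ for the class of $E\in\Sigma_\mu$, and we call $\mu$ {\em separable} if $L_1(\mu)$ is separable.
By the von Neumann--Maharam theorem (see, e.g., \cite[341K]{fre3}), $\mu$ has a {\em lifting}, that is, a Boolean homomorphism
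$\theta:\fA_\mu\to\Sigma_\mu$ such that $\theta(a)^\bullet=a$ for all~$a$. If $\mu$ is {\em strictly positive} (no non-empty open set is null),
one can ask for a lifting which respects the topology.

\begin{definition}\label{definition:strong}
A lifting $\theta$ of~$\mu$ is {\em strong} if $U\sub\theta(U^\bullet)$ for every open set $U\sub K$.
\end{definition}

This notion is due to A. and C.~Ionescu Tulcea. They related it to the disintegration of measures, proved that strong liftings
exist whenever $K$ is metrizable, and asked whether they always exist (see~\cite{ion}).
The general question was answered in~\cite{los} (cf. \cite[\S453]{fre4}):

\begin{theorem}[Losert]\label{theorem:Losert}
Some strictly positive Radon probability on a compact space of weight~$\omega_2$ has no strong lifting.
\end{theorem}

Below $\omega_2$ there is a positive result, which needs the Continuum Hypothesis (CH); see \cite{mok} and \cite[\S535]{fre5}.

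\begin{theorem}[Mokobodzki--Fremlin]\label{theorem:MF}
Under CH, a strictly positive Radon probability $\mu$ has a strong lifting whenever $L_1(\mu)$ has density character at most~$\omega_1$.
In particular, this holds if the underlying compact space has weight at most~$\omega_1$.
\end{theorem}

These theorems leave open what happens to small measures without~CH. Fremlin \cite[535Z]{fre5} asks whether a strictly
positive Radon probability which is separable (that is, of countable Maharam type) can fail to have a strong lifting.
To our knowledge, no counterexample with $L_1(\mu)$ of density character at most~$\omega_1$ was known in any model of set theory.
In this paper we answer Fremlin's question and find the exact hypothesis that should replace CH in the first statement of Theorem~\ref{theorem:MF}.
All measures here are complete. The existence of liftings with Borel values is a different problem, for which we refer to \cite{bur-she} and \cite[\S535]{fre5}.

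One step of our proof resembles an argument of Okada, Rodr\'{i}guez and S\'{a}nchez-P\'{e}rez \cite[Lemma~4.8]{ors} about countable norming sets in Banach function spaces.
Countably many measurable functions on~$\{0,1\}^I$ involve only countably many coordinates, so they have no control over sets built from the other coordinates.
A strong lifting attaches to each large set a compact ``kernel'', which is again a countable amount of data.
We look for two sets, each of which escapes the control of the kernel of the other.
When $I$ is uncountable, unused coordinates help to produce them. When $I$ is countable, their role is taken by the zero--one law and
an inequality between cardinal invariants of the ideal~$\cN$ of Lebesgue null sets.

Section~\ref{section:preliminaries} fixes the notation and collects the known results that we use.

Section~\ref{section:density} contains the main result, Theorem~\ref{theorem:main}. Every separable strictly positive Radon probability on a compact space
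has a strong lifting if and only if $\add(\cN)=\cof(\cN)$. The same assertion for density character at most~$\omega_1$
is equivalent to $\cof(\cN)=\omega_1$. Thus the answer to Fremlin's question is independent of ZFC.
The sufficiency of these conditions follows from a classical argument, and what is new is their necessity.
The same construction gives a ZFC counterexample with density character~$\omega_2$ (Remark~\ref{remark:Losert}).

Section~\ref{section:weight} deals with the weight of the compact space. We prove that it is consistent to have a separable counterexample
of weight~$\omega_1$ (Theorem~\ref{theorem:weight}). Hence the second statement of Theorem~\ref{theorem:MF} is not provable in ZFC either,
not even for the space $\{0,1\}^{\omega_1}$ (Corollary~\ref{corollary:cube}).

\section{Terminology and preliminaries}\label{section:preliminaries}

We write $\N=\{1,2,\dots\}$ and $\mathfrak{c}=2^{\omega}$. Density character is abbreviated to $\dens$, and $\partial B$ is the boundary of a set~$B$.
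Compact spaces are assumed to be Hausdorff.

\subsection{Lower densities}\label{subsection:densities}

Let $\mu$ be a Radon probability on a compact space~$K$. By a {\em lower density} we mean a map $\phi:\fA_\mu\to\Sigma_\mu$ such that
$$
	\phi(0)=\emptyset,\qquad \phi(a)^\bullet=a,\qquad \phi(a\wedge b)=\phi(a)\cap\phi(b)
	\quad\text{for all $a,b\in\fA_\mu$}.
$$
It is {\em almost strong} if there is a null set $Z\sub K$ such that $U\setminus Z\sub\phi(U^\bullet)$ for every open $U\sub K$.
Strong liftings are almost strong lower densities, and our counterexamples will not admit even the latter.

\subsection{Cantor cubes}\label{subsection:cubes}

Let $I$ be an infinite set and let $\Omega_I:=\{0,1\}^I$, regarded as a group under addition modulo~$2$.
The subgroup of finitely supported points is denoted by~$Q_I$. A {\em cylinder} is a set obtained by prescribing finitely many coordinates.
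We denote by $\lambda_I$ the completion of the product of the uniform probabilities on the factors, and by $\fA_I$ and $\cN_I$ its
measure algebra and its ideal of null sets. One has $\dens(L_1(\lambda_I))=|I|$.

A set $E\sub\Omega_I$ is {\em determined by} $J\sub I$ if membership of~$x$ in~$E$ depends only on~$x|_J$.
Every null set is contained in a null set determined by a countable set. Every measurable set contains a countably determined Borel set of the same measure.
These facts and the zero--one law (see \cite[\S254 and \S272]{fre2}) give:
\begin{enumerate}
\item[(Z1)] if $N$ is null, then so is $N+Q_I$;
\item[(Z2)] if $\lambda_I(E)>0$, then the complement of $E+Q_I$ is null.
\end{enumerate}

\begin{definition}\label{definition:kernel}
A {\em kernel} is a countably determined closed set $C\sub\Omega_I$ such that $\lambda_I(C)>\frac12$ and $\lambda_I(C\cap U)>0$ for every clopen set $U$ meeting~$C$.
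The family of all kernels is denoted by~$\cK_I$.
\end{definition}

Every measurable set of measure greater than~$\frac12$ contains a kernel: take a countably determined closed subset of measure greater than~$\frac12$ and
pass to the support of the restricted measure. The intersection of two kernels has positive measure. If $|I|\leq\omega_2$, then Hausdorff's formula yields
\begin{equation}\label{eqn:count}
	|\cK_I|\leq |I|^{\omega}=\max\{\mathfrak{c},|I|\}.
\end{equation}

\subsection{Cardinal invariants}\label{subsection:invariants}

The {\em additivity} $\add(\cN_I)$ is the least cardinality of a family of null sets whose union is not null. The {\em cofinality} $\cof(\cN_I)$ is the least
cardinality of a family of null sets such that every null set is contained in one of them. One always has $\add(\cN_I)\leq\cof(\cN_I)$.
For $I=\N$ these are the usual cardinals $\add(\cN)$ and $\cof(\cN)$, which lie between $\omega_1$ and~$\mathfrak{c}$; see~\cite{bar-jud}.

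A subset $D$ of a Boolean algebra is {\em order dense} if every non-zero element dominates a non-zero element of~$D$.
Part~(i) of the next theorem is due to Fremlin (see \cite[\S524]{fre5}), and part~(ii) to Cicho\'{n}, Kamburelis and Pawlikowski~\cite{ckp}.

\begin{theorem}\label{theorem:known}
The following statements hold:
\begin{enumerate}
\item[(i)] For a separable Radon probability, the union of fewer than $\add(\cN)$ null sets is null.
\item[(ii)] The measure algebra of a separable probability has an order dense subset of cardinality at most $\cof(\cN)$.
\end{enumerate}
\end{theorem}

The next lemma is also known (cf. \cite[\S523]{fre5}). We include the proof because it shows how unused coordinates enter.

\begin{lemma}\label{lemma:uncountable}
If $I$ is uncountable, then $\add(\cN_I)=\omega_1$ and $\cof(\cN_I)\geq\max\{|I|,\cof(\cN)\}$.
\end{lemma}
\begin{proof}
Partition $I$ into $|I|$ countably infinite sets. For each piece~$P$, let $Z_P$ be the null set of points vanishing on~$P$.
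A set which is determined by~$J$ and contains some $Z_P$ with $P\cap J=\emptyset$ is all of~$\Omega_I$. Hence a null set contains only countably many of
the sets~$Z_P$. This gives $\add(\cN_I)=\omega_1$ and $\cof(\cN_I)\geq|I|$.

Now fix a piece~$P$. For $M\in\cN_I$, the set $M':=\{u\in\Omega_P:\{u\}\times\Omega_{I\setminus P}\sub M\}$ is null by Fubini's theorem.
If $M$ runs over a cofinal family in~$\cN_I$, then $M'$ runs over a cofinal family in~$\cN_P$.
\end{proof}

\subsection{Measures on Stone spaces}\label{subsection:Stone}

Let $\cB=(B_t)_{t\in T}$ be a family of countably determined open subsets of~$\Omega_I$. Let $\fB$ be the subalgebra of~$\fA_I$ generated by the classes
of the clopen sets and of the sets~$B_t$. We denote by $K_\cB$ the Stone space of~$\fB$. Its points are the ultrafilters of~$\fB$, and its clopen sets are
$\widehat{b}:=\{y\in K_\cB:b\in y\}$ for $b\in\fB$.

There is a unique Radon probability $\mu_\cB$ on~$K_\cB$ with $\mu_\cB(\widehat{b})=\lambda_I(b)$ for all $b\in\fB$, and it is strictly positive.
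For the metrics given by the measures, $\fB$ is dense in~$\fA_I$ and the classes of clopen sets are dense in~$\fA_{\mu_\cB}$.
So $b\mapsto(\widehat{b})^\bullet$ extends to a measure-preserving isomorphism from $\fA_I$ onto~$\fA_{\mu_\cB}$.
We identify these two algebras. In particular, $\dens(L_1(\mu_\cB))=|I|$.

A special case is the familiar operation of splitting points of the Cantor set.

\begin{lemma}\label{lemma:split}
Suppose that $I=\N$ and that there are distinct points $x_t$, $t\in T$, with $\partial B_t\sub\{x_t\}$. Then $K_\cB$ is first countable and admits a continuous map
onto~$\Omega_\N$ whose fibers have at most two points.
\end{lemma}
\begin{proof}
Each $y\in K_\cB$ contains the classes of all clopen neighborhoods of exactly one point~$\pi(y)$, and $\pi$ is a continuous surjection.
If $\pi(y)\neq x_t$, then one of these neighborhoods is contained in $B_t$ or in its complement. Therefore $y$ is generated by the classes of these neighborhoods,
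together with $B_t^\bullet$ or its complement in case $\pi(y)=x_t$ for some (necessarily unique)~$t$. Both assertions follow.
\end{proof}

\section{Strong liftings and the density character of $L_1(\mu)$}\label{section:density}

The aim of this section is the following characterization.

\begin{theorem}\label{theorem:main}
Consider strictly positive Radon probabilities $\mu$ on compact spaces.
\begin{enumerate}
\item[(i)] Every such $\mu$ with $L_1(\mu)$ separable has a strong lifting if and only if $\add(\cN)=\cof(\cN)$.
\item[(ii)] Every such $\mu$ with $\dens(L_1(\mu))\leq\omega_1$ has a strong lifting if and only if $\cof(\cN)=\omega_1$.
\end{enumerate}
\end{theorem}

\subsection{A sufficient condition}

We first run the classical argument behind Theorem~\ref{theorem:MF} (cf. \cite[\S535]{fre5}) on an order dense set in place of the whole measure algebra.

\begin{proposition}\label{proposition:positive}
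Let $\mu$ be a strictly positive Radon probability on a compact space~$K$ and let $\tau$ be an uncountable cardinal. Suppose that unions of fewer than $\tau$ null sets are null
and that $\fA_\mu$ has an order dense subset of cardinality at most~$\tau$. Then $\mu$ has a strong lifting.
\end{proposition}
\begin{proof}
For $a\in\fA_\mu$, let $\supp(a)$ be the closed set of all $x\in K$ such that $a\wedge U^\bullet\neq0$ for every open $U\ni x$.
If $E^\bullet=a$, then $E\setminus\supp(a)$ is null, because each of its compact subsets is covered by finitely many open sets having null intersection with~$E$.

Let $\{d_\xi:\xi<\tau\}$ be order dense and choose $E_\xi\in\Sigma_\mu$ with $E_\xi^\bullet=d_\xi$. For each non-empty finite $F\sub\tau$ the set
$$
	Z_F:=\Big(\bigcap_{\xi\in F}E_\xi\Big)\setminus\supp\Big(\bigwedge_{\xi\in F}d_\xi\Big)
$$
is null. Put $H_\xi:=E_\xi\setminus\bigcup\{Z_F:\max F=\xi\}$. Fewer than $\tau$ null sets have been removed, so $H_\xi^\bullet=d_\xi$.
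Moreover, $\bigcap_{\xi\in F}H_\xi\sub\supp(\bigwedge_{\xi\in F}d_\xi)$ for every non-empty finite~$F$.
Together with strict positivity, this shows that for each $x\in K$ the family
$$
	\{d_\xi: x\in H_\xi\}\cup\{U^\bullet: U \text{ open},\ x\in U\}
$$
has the finite intersection property. Extend it to an ultrafilter $\mathcal{U}_x$ of~$\fA_\mu$, and define $\theta(a):=\{x\in K:a\in\mathcal{U}_x\}$.
Then $\theta$ is a Boolean homomorphism into the power set of~$K$, and $U\sub\theta(U^\bullet)$ for every open~$U$.

Each $a\in\fA_\mu$ is the supremum of countably many $d_\xi\leq a$, and $H_\xi\sub\theta(a)$ for those~$\xi$. So $\theta(a)$ contains a measurable set of class~$a$.
Likewise, $K\setminus\theta(a)$ contains a measurable set whose class is the complement of~$a$. By completeness, $\theta(a)\in\Sigma_\mu$ and $\theta(a)^\bullet=a$.
\end{proof}

\subsection{The counterexamples}

The next lemma is the only place where a lower density is used. It turns one into a map between kernels.

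\begin{lemma}\label{lemma:necessary}
Let $\cB=(B_t)_{t\in T}$ be a family of countably determined open subsets of~$\Omega_I$. Suppose that $\mu_\cB$ has an almost strong lower density.
Then there is a map $c:\cK_I\to\cK_I$ for which there do not exist $A,A'\in\cK_I$, $t\in T$ and $x\in\Omega_I$ satisfying all of the following conditions:
\begin{enumerate}
\item[(a)] $x\notin\partial B_s$ for every $s\in T\setminus\{t\}$;
\item[(b)] $x\in\overline{B_t\cap c(A)}\cap\overline{B_t\cap c(A')}$;
\item[(c)] $B_t\cap A\cap A'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi$ be an almost strong lower density, with exceptional null set $Z\sub K_\cB$. For each $A\in\cK_I$, inner regularity gives a compact set
$$
	L_A\sub\phi(A^\bullet)\setminus Z \quad\text{with}\quad \mu_\cB(L_A)>\tfrac12 .
$$
Regard $L_A^\bullet$ as an element of~$\fA_I$ and choose a kernel $c(A)$ with $c(A)^\bullet\leq L_A^\bullet$.

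Suppose that $A$, $A'$, $t$ and $x$ satisfy (a)--(c). Let $y$ be the filter of~$\fB$ generated by the classes $(U\cap B_t)^\bullet$, where $U$ is a clopen neighborhood of~$x$.
By~(b), each open set $U\cap B_t$ meets both $c(A)$ and~$c(A')$. Since these are kernels, it meets them in sets of positive measure. Thus
\begin{equation}\label{eqn:meets}
	b\wedge c(A)^\bullet\neq0 \quad\text{and}\quad b\wedge c(A')^\bullet\neq0 \quad\text{for every $b\in y$}.
\end{equation}
In particular, $y$ is proper. It contains~$B_t^\bullet$. By~(a), it also contains each of the other generators of~$\fB$ or its complement. Hence $y$ is an ultrafilter,
that is, a point of~$K_\cB$.

If $y\notin L_A$, then some $b\in y$ satisfies $\widehat{b}\cap L_A=\emptyset$, so that $b\wedge c(A)^\bullet=0$. This contradicts~\eqref{eqn:meets}.
So $y\in L_A$, and in the same way $y\in L_{A'}$. Since $y\notin Z$ and $y$ lies in the clopen subset of~$K_\cB$ corresponding to~$B_t^\bullet$, we also have $y\in\phi(B_t^\bullet)$.
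Now (c) gives
$$
	y\in\phi(B_t^\bullet)\cap\phi(A^\bullet)\cap\phi({A'}^\bullet)=\phi(0)=\emptyset,
$$
which is absurd.
\end{proof}

We next find two sets each of which is small in the kernel assigned to the other. Passing between null sets and sets of positive measure by means of translations
is a standard device, cf.~\cite{ckp}.

\begin{lemma}\label{lemma:incomparable}
Suppose that $\add(\cN_I)<\cof(\cN_I)$. For every map $c:\cK_I\to\cK_I$ there exist $A,A'\in\cK_I$ such that
$c(A)\setminus A'$ is dense in~$c(A)$ and $c(A')\setminus A$ is dense in~$c(A')$.
\end{lemma}
\begin{proof}
Given $N\in\cN_I$, use (Z1) to choose a kernel $A_N$ disjoint from $N+Q_I$. Put $C_N:=c(A_N)$ and let $J_N$ be a countable set determining~$C_N$. Define
$$
	N^*:=\bigcup_U\Big(\Omega_I\setminus\big((C_N\cap U)+Q_I\big)\Big),
$$
where $U$ runs over the countably many cylinders which are determined by~$J_N$ and meet~$C_N$. By~(Z2), $N^*$ is null.

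{\em Claim.} If $M,N\in\cN_I$ and $C_N\setminus A_M$ is not dense in~$C_N$, then $M\sub N^*$.

Indeed, there are cylinders $U$ and~$U'$, determined by $J_N$ and $I\setminus J_N$ respectively, with $\emptyset\neq C_N\cap U\cap U'\sub A_M$.
Any point of $C_N\cap U$ can be moved into~$U'$ by changing finitely many coordinates outside~$J_N$, and it then remains in $C_N\cap U$. Hence
$$
	(C_N\cap U)+Q_I=(C_N\cap U\cap U')+Q_I\sub A_M+Q_I .
$$
The last set is disjoint from~$M$. This proves the claim.

Take $\mathcal{X}\sub\cN_I$ of cardinality $\add(\cN_I)$ whose union is not null. The family $\{N^*:N\in\mathcal{X}\}$ is too small to be cofinal, so there is
$M\in\cN_I$ such that $M\not\sub N^*$ for all $N\in\mathcal{X}$. Since $M^*$ is null, some $N\in\mathcal{X}$ satisfies $N\not\sub M^*$.
By the claim, $A:=A_N$ and $A':=A_M$ are as required.
\end{proof}

The space has to be built before the map $c$ is known. We shall therefore provide a set $B_t$ for every possible outcome of Lemma~\ref{lemma:incomparable}.
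The following lemma keeps these sets from interfering with each other.

\begin{lemma}\label{lemma:selection}
Let $(D_t)_{t\in T}$ be a family of countably determined closed subsets of~$\Omega_I$ of positive measure, where $|T|\leq\max\{\mathfrak{c},|I|\}$.
Then there exist points $x_t\in D_t$ and countably infinite sets $P_t\sub I$ such that $x_s|_{P_t}\neq x_t|_{P_t}$ whenever $s\neq t$.
\end{lemma}
\begin{proof}
Suppose first that $|T|\leq\mathfrak{c}$, and fix a countably infinite $P\sub I$. The projection of each $D_t$ to~$\Omega_P$ is compact and has positive measure, so it has cardinality~$\mathfrak{c}$.
By recursion of length~$|T|$ we can choose $x_t\in D_t$ with pairwise distinct restrictions to~$P$. Put $P_t:=P$.

Otherwise $\mathfrak{c}<|T|\leq|I|$. Let $R_t$ be a countable set determining~$D_t$. By recursion, choose pairwise disjoint countably infinite sets $P_t\sub I$ with $P_t\cap R_t=\emptyset$.
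Fix~$t$. Only countably many $P_s$ meet~$R_t$, so there is a point of $D_t$ which does not vanish identically on any of them. Redefine this point to be $0$ on~$P_t$, and to be $1$
on every other $P_s$ disjoint from~$R_t$. The resulting point $x_t$ lies in~$D_t$, and it vanishes identically on $P_s$ if and only if $s=t$.
\end{proof}

\begin{theorem}\label{theorem:counterexample}
Let $I$ be an infinite set with $|I|\leq\omega_2$ and $\add(\cN_I)<\cof(\cN_I)$. Then there is a family $\cB$ of countably determined open subsets of~$\Omega_I$ such that $\mu_\cB$
has no almost strong lower density. If $I=\N$, then $K_\cB$ can be taken to be first countable and to admit an at most two-to-one continuous map onto the Cantor set.
\end{theorem}
\begin{proof}
Let $T$ be the set of all quadruples $t=(A,A',C,C')$ of kernels such that $C\setminus A'$ is dense in~$C$ and $C'\setminus A$ is dense in~$C'$.
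By~\eqref{eqn:count}, Lemma~\ref{lemma:selection} applies to the sets $D_t:=C\cap C'$. Let $x_t$ and $P_t$ be as in that lemma.

Fix $t=(A,A',C,C')\in T$. Choose a countable set $J_t\supseteq P_t$ which determines the four kernels, with $J_t=\N$ if $I=\N$.
Enumerate~$J_t$, and let $W_n$ be the cylinder of all points which agree with $x_t$ on the first $n$ elements of~$J_t$.
Since $x_t\in W_n\cap C\cap C'$, the definition of~$T$ shows that the open set $W_n\setminus(A\cap A')$ meets both $C$ and~$C'$.
This open set is determined by~$J_t$. Hence it contains a clopen set~$V_n$ which is determined by~$J_t$ and meets both $C$ and~$C'$. Define
$$
	B_t:=\bigcup_{n\in\N}V_n .
$$
Then $B_t$ is open and countably determined, and
\begin{equation}\label{eqn:disjoint}
	B_t\cap A\cap A'=\emptyset .
\end{equation}
For each $n$ there is a point of $V_n\cap C$ which agrees with $x_t$ outside~$J_t$, and these points converge to~$x_t$. The same holds for~$C'$. Therefore
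\begin{equation}\label{eqn:closure}
	x_t\in\overline{B_t\cap C}\cap\overline{B_t\cap C'} .
\end{equation}
If $x|_{J_t}\neq x_t|_{J_t}$, then $x$ lies in the clopen set $\Omega_I\setminus W_m$ for some~$m$. The trace of $B_t$ on this set is
$\bigcup_{n<m}V_n\setminus W_m$, which is clopen. Thus
\begin{equation}\label{eqn:boundary}
	\partial B_t\sub\{x\in\Omega_I: x|_{J_t}=x_t|_{J_t}\}.
\end{equation}

Let $\cB:=(B_t)_{t\in T}$. For $I=\N$, the topological assertions follow from \eqref{eqn:boundary} and Lemma~\ref{lemma:split}.

Suppose that $\mu_\cB$ has an almost strong lower density, and let $c$ be the map given by Lemma~\ref{lemma:necessary}.
By Lemma~\ref{lemma:incomparable}, there are kernels $A$ and $A'$ such that $t:=(A,A',c(A),c(A'))$ belongs to~$T$.
For $s\neq t$ we have $x_t|_{P_s}\neq x_s|_{P_s}$, and so $x_t\notin\partial B_s$ by~\eqref{eqn:boundary}.
In view of \eqref{eqn:disjoint} and~\eqref{eqn:closure}, conditions (a)--(c) of Lemma~\ref{lemma:necessary} hold for $A$, $A'$, $t$ and~$x_t$. This contradicts the choice of~$c$.
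\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(i) If $\add(\cN)=\cof(\cN)$ and $\mu$ is separable, then by Theorem~\ref{theorem:known} we can apply Proposition~\ref{proposition:positive} with $\tau=\add(\cN)$.
If $\add(\cN)<\cof(\cN)$, then Theorem~\ref{theorem:counterexample} with $I=\N$ gives a separable counterexample.

(ii) Suppose that $\cof(\cN)=\omega_1$ and $\dens(L_1(\mu))\leq\omega_1$. Take a metrically dense set $\{a_\xi:\xi<\omega_1\}$ in~$\fA_\mu$.
For $\zeta<\omega_1$, the closed subalgebra generated by $\{a_\xi:\xi<\zeta\}$ is separable, so it has an order dense subset of cardinality at most~$\omega_1$ by Theorem~\ref{theorem:known}(ii).
These subalgebras cover~$\fA_\mu$. Hence Proposition~\ref{proposition:positive} applies with $\tau=\omega_1$.

Conversely, if $\cof(\cN)>\omega_1$, then $\add(\cN_{\omega_1})=\omega_1<\cof(\cN_{\omega_1})$ by Lemma~\ref{lemma:uncountable}.
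Theorem~\ref{theorem:counterexample} with $I=\omega_1$ gives the required counterexample.
\end{proof}

\begin{remark}\label{remark:Losert}
\rm By Lemma~\ref{lemma:uncountable}, the inequality $\add(\cN_{\omega_2})<\cof(\cN_{\omega_2})$ holds in ZFC. So Theorem~\ref{theorem:counterexample} also yields
Losert's negative solution of the general strong lifting problem, by a measure with $\dens(L_1(\mu))=\omega_2$. Altogether, for every infinite cardinal~$\kappa$, all strictly positive Radon probabilities on compact spaces
with $\dens(L_1(\mu))\leq\kappa$ have strong liftings if and only if $\add(\cN_\kappa)=\cof(\cN_\kappa)$. For $\kappa=\omega_1$ this formulation uses the equality
$\cof(\cN_{\omega_1})=\cof(\cN)$, see \cite[\S523]{fre5}.
\end{remark}

\begin{example}\label{example:models}
\rm All three possibilities left by Theorem~\ref{theorem:main} occur with $\mathfrak{c}=\omega_2$. The values of the invariants can be found in \cite[Chapter~7]{bar-jud}.
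\begin{enumerate}
\item[(i)] In the Cohen and random models, $\add(\cN)=\omega_1<\cof(\cN)$. So there is a separable counterexample.
\item[(ii)] Under Martin's Axiom and the negation of CH, $\add(\cN)=\cof(\cN)>\omega_1$. There is no separable counterexample, but there is one with $\dens(L_1(\mu))=\omega_1$.
\item[(iii)] In the Sacks model, $\cof(\cN)=\omega_1$. So the conclusion of Theorem~\ref{theorem:MF} holds although CH fails.
\end{enumerate}
\end{example}

Through the classical link between strong liftings and disintegrations (see~\cite{ion}), we obtain:

\begin{corollary}\label{corollary:disintegration}
Suppose that $\add(\cN)<\cof(\cN)$. Then there exist a separable Radon probability $\nu$ on a compact space~$S$ and a continuous map $\pi$ from $S$ onto a first countable compact space~$K$
such that $\nu$ has no disintegration on the fibers of~$\pi$. More precisely, if $\mu$ is the image of~$\nu$ under~$\pi$, then there is no family $(\nu_y)_{y\in K}$ of Radon probabilities on~$S$
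such that $\nu_y(\pi^{-1}(y))=1$ for $\mu$-almost all~$y$ and $\nu(H)=\int_K\nu_y(H)\,d\mu(y)$ for every clopen $H\sub S$.
\end{corollary}
\begin{proof}
Let $K:=K_\cB$ and $\mu:=\mu_\cB$ be given by Theorem~\ref{theorem:counterexample} for $I=\N$. Let $S$ be the Stone space of~$\fA_\N$, and write $\widetilde{a}$ for the clopen set corresponding to $a\in\fA_\N$.
Let $\nu$ be the Radon probability with $\nu(\widetilde{a})=\lambda_\N(a)$, and let $\pi:S\to K$ be the restriction of ultrafilters to~$\fB$. Then $\nu$ is separable and its image is~$\mu$.

Suppose that $(\nu_y)_{y\in K}$ exists. For $a\in\fA_\N$ and $b\in\fB$ we have $\pi^{-1}(\widehat{b})=\widetilde{b}$, and so
$$
	\int_{\widehat{b}}\nu_y(\widetilde{a})\,d\mu(y)=\int_K\nu_y(\widetilde{a}\cap\widetilde{b})\,d\mu(y)=\lambda_\N(a\wedge b).
$$
Hence $y\mapsto\nu_y(\widetilde{a})$ agrees almost everywhere with the characteristic function of a set of class~$a$.
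It follows that $\phi(a):=\{y\in K:\nu_y(\widetilde{a})=1\}$ is a lower density. If $\nu_y(\pi^{-1}(y))=1$ and $y\in\widehat{b}\sub U$ with $U$ open, then $y\in\phi(b)\sub\phi(U^\bullet)$.
So $\phi$ is almost strong, a contradiction.
\end{proof}

\section{Compact spaces of weight $\omega_1$}\label{section:weight}

The separable example of Section~\ref{section:density} may require splitting $\mathfrak{c}$ points of the Cantor set. We now show that, in a suitable model, $\omega_1$ points are enough.
Countably many never are, since the resulting space is metrizable.

\begin{theorem}\label{theorem:weight}
It is relatively consistent with ZFC that some first countable zero-dimensional compact space of weight~$\omega_1$ carries a separable strictly positive Radon probability
with no almost strong lower density, and hence with no strong lifting.
\end{theorem}

A {\em slalom} is a sequence $S=(S(k))_{k\in\N}$ of subsets of~$\N$ with $1\leq|S(k)|\leq k$. We say that $S$ {\em captures} $f\in\N^\N$ if $f(k)\in S(k)$ for all $k\in\N$.
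The next lemma uses the standard localization forcing (see \cite[Chapter~3]{bar-jud}), restricted to prescribed sets of Cohen reals.
Restricted localization forcings were used by Burke and Kada~\cite{bur-kad} to control the cofinal structure of~$\cN$. For general facts on forcing we refer to~\cite{kun}.

\begin{lemma}\label{lemma:forcing}
There is a ccc forcing extension in which the following statements hold:
\begin{enumerate}
\item[(i)] There exist $Y\sub\N^\N$ with $|Y|=\omega_1$ and slaloms $S_\alpha$, $\alpha<\omega_2$, with this property. For every $g\in\N^\N$ there is a countable set $D(g)\sub\omega_2$
such that, for each $\alpha\in\omega_2\setminus D(g)$, the slalom $S_\alpha$ captures some $f\in Y$ with $f(k)>g(k)$ for infinitely many~$k$.
\item[(ii)] $\mathfrak{c}>\omega_1$, and $\Omega_\N$ has a non-null subset of cardinality~$\omega_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
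In the ground model~$V$, fix uncountable sets $E_\alpha\sub\omega_1$, $\alpha<\omega_2$, with pairwise countable intersections. Such a family exists in ZFC \cite[Chapter~II, \S1]{kun}.
For $R\sub\omega_1$, let $\mathbb{C}_R$ be the poset of finite partial functions from $R\times\N$ to~$\N$.
Force with $\mathbb{C}_{\omega_1}$ to add Cohen reals $f_\xi\in\N^\N$, $\xi<\omega_1$. For $R\in V$ write $V_R:=V[(f_\xi)_{\xi\in R}]$.

For $\alpha<\omega_2$, let $\mathbb{L}_\alpha$ consist of all pairs $(s,F)$, where $s=(s(1),\dots,s(n))$ is a finite initial segment of a slalom and $F\sub E_\alpha$ has at most $n$ elements.
A condition $(s',F')$, with $s'$ of length~$n'$, extends $(s,F)$ if $s'$ extends~$s$, $F'\supseteq F$ and
$$
	f_\xi(k)\in s'(k)\quad\text{whenever $\xi\in F$ and $n<k\leq n'$}.
$$
Note that $\mathbb{L}_\alpha\in V_{E_\alpha}$. Any condition can be lengthened without changing~$F$. So the conditions with $2|F|\leq n$ are dense, and two of them with the same~$s$ are compatible.
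Thus $\mathbb{L}_\alpha$ is $\sigma$-linked, and the finite support product $\mathbb{L}_D$ of $(\mathbb{L}_\alpha)_{\alpha\in D}$ is ccc for every $D\sub\omega_2$.

Let $H$ be $\mathbb{L}_{\omega_2}$-generic over~$V_{\omega_1}$, and let $H_D$ be its restriction to~$\mathbb{L}_D$. By density, the $\alpha$th coordinate of~$H$ gives a slalom $S_\alpha$ such that, for each $\xi\in E_\alpha$,
we have $f_\xi(k)\in S_\alpha(k)$ for all but finitely many~$k$. Let $Y$ be the set of all finite modifications of the functions~$f_\xi$.

We check (i) in $V_{\omega_1}[H]$. Let $g\in\N^\N$. By the ccc, $g\in V_{\omega_1}[H_D]$ for some countable $D\sub\omega_2$, which we may take in~$V$. Put $R:=\bigcup_{\alpha\in D}E_\alpha$.
Since $\mathbb{L}_D\in V_R$, the model $V_{\omega_1}[H_D]$ is an extension of $V_R$ by the product $\mathbb{C}_{\omega_1\setminus R}\times\mathbb{L}_D$.
By the product lemma, $(f_\xi)_{\xi\notin R}$ is Cohen generic over $V_R[H_D]$. So there is a countable $R_0\sub\omega_1\setminus R$ in~$V$ with
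$$
	g\in V_R[H_D][(f_\xi)_{\xi\in R_0}].
$$
Every $f_\xi$ with $\xi\notin R\cup R_0$ is a Cohen real over this model, and therefore exceeds $g$ infinitely often.
If $\alpha\notin D$, then $E_\alpha\cap(R\cup R_0)$ is countable, so there is such a $\xi$ in~$E_\alpha$. A finite modification of $f_\xi$ is captured by~$S_\alpha$. Hence $D(g):=D$ works.

Finally, force with the measure algebra of~$\lambda_{\omega_1}$. This forcing is ccc, and every function in $\N^\N$ of the extension is pointwise dominated by one from $V_{\omega_1}[H]$.
So (i) is preserved. The $\omega_1$ random reals which have been added form a non-null set (see \cite[Chapter~3]{bar-jud} for these facts).

It remains to note that (i) implies $\mathfrak{c}>\omega_1$. Indeed, each $\alpha<\omega_2$ belongs to $D(g)$ for the function $g(k):=\max S_\alpha(k)$. So $\omega_2$ is covered by $\mathfrak{c}$ countable sets.
\end{proof}

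\begin{proof}[Proof of Theorem~\ref{theorem:weight}]
We work in the model of Lemma~\ref{lemma:forcing} and write $\Omega:=\Omega_\N$ and $\lambda:=\lambda_\N$.
Let $G$ be the subgroup of~$\Omega$ generated by $Q_\N$ and a non-null set of cardinality~$\omega_1$. Each coset of~$G$ is non-null and invariant under~$Q_\N$.
By~(Z2), it meets every set of positive measure. Since $|G|=\omega_1<\mathfrak{c}$, we can choose distinct cosets $X_{f,f'}$ for $(f,f')\in Y\times Y$.
Let $T$ be their union, so that $|T|=\omega_1$.

For $k,j\in\N$ and $x\in\Omega$, consider the cylinders
\begin{align*}
	U_{k,j}&:=\{z\in\Omega: z(i)=0\text{ whenever }j<i\leq j+k+3\},\\
	W_k(x)&:=\{z\in\Omega: z(i)=x(i)\text{ whenever }i\leq k\}.
\end{align*}
For fixed~$k$ and large~$j$, the set $U_{k,j}$ is independent of any given clopen set. By approximation,
\begin{equation}\label{eqn:mixing}
	\lim_{j\to\infty}\lambda(E\cap U_{k,j})=2^{-k-3}\lambda(E)\quad\text{for every measurable $E\sub\Omega$}.
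\end{equation}
For $x\in X_{f,f'}$ define the open set
$$
	B_x:=\bigcup_{k\in\N}W_k(x)\cap\big(U_{k,f(k)}\cup U_{k,f'(k)}\big).
$$
As in the proof of~\eqref{eqn:boundary}, we have $\partial B_x\sub\{x\}$. Let $\cB:=(B_x)_{x\in T}$. The space $K_\cB$ has weight at most~$\omega_1$ and is first countable by Lemma~\ref{lemma:split}.
The measure $\mu_\cB$ is separable and strictly positive.

Suppose that $\mu_\cB$ has an almost strong lower density, and let $c$ be the map given by Lemma~\ref{lemma:necessary}. For each $\alpha<\omega_2$, the set
$$
	O_\alpha:=\bigcup_{k\in\N}\ \bigcup_{j\in S_\alpha(k)}U_{k,j}
$$
has measure at most $\sum_{k\in\N}k2^{-k-3}=\frac14$. Choose a kernel $A_\alpha$ disjoint from~$O_\alpha$, and put $C_\alpha:=c(A_\alpha)$.
For fixed~$k$ there are only finitely many sets $C_\alpha\cap W_k(x)$ with $x\in C_\alpha$, and all of them have positive measure.
By~\eqref{eqn:mixing}, there is $g_\alpha\in\N^\N$ such that
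\begin{equation}\label{eqn:threshold}
	C_\alpha\cap W_k(x)\cap U_{k,j}\neq\emptyset\quad\text{whenever $x\in C_\alpha$, $k\in\N$ and $j>g_\alpha(k)$}.
\end{equation}

Pick $\beta\in\omega_2\setminus\bigcup_{\alpha<\omega_1}D(g_\alpha)$, and then pick $\alpha\in\omega_1\setminus D(g_\beta)$. By Lemma~\ref{lemma:forcing}(i), there are $f,f'\in Y$ such that:
\begin{itemize}
\item $S_\beta$ captures $f$, and $f(k)>g_\alpha(k)$ for infinitely many~$k$;
\item $S_\alpha$ captures $f'$, and $f'(k)>g_\beta(k)$ for infinitely many~$k$.
\end{itemize}
Since $\lambda(C_\alpha\cap C_\beta)>0$, there is a point $x\in X_{f,f'}\cap C_\alpha\cap C_\beta$.
By~\eqref{eqn:threshold}, each of the sets $B_x\cap C_\alpha$ and $B_x\cap C_\beta$ meets $W_k(x)$ for infinitely many~$k$. So $x$ lies in the closure of both.
Moreover, $B_x\sub O_\alpha\cup O_\beta$, and hence $B_x\cap A_\alpha\cap A_\beta=\emptyset$. Finally, $x\notin\partial B_z$ for every $z\in T\setminus\{x\}$.
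These are conditions (a)--(c) of Lemma~\ref{lemma:necessary}, contrary to the choice of~$c$.

Thus $\mu_\cB$ has no almost strong lower density. In particular, $K_\cB$ is not metrizable, and its weight is exactly~$\omega_1$.
\end{proof}

\begin{corollary}\label{corollary:cube}
The statement that every strictly positive Radon probability on $\{0,1\}^{\omega_1}$ has a strong lifting is independent of ZFC.
\end{corollary}
\begin{proof}
The statement holds under CH by Theorem~\ref{theorem:MF}. Now let $K$ and $\mu$ be as in Theorem~\ref{theorem:weight}.
Being zero-dimensional of weight~$\omega_1$, the space $K$ can be identified with a closed subset of $\{0,1\}^{\omega_1}$ on which the first $\omega$ coordinates vanish.
This subset is null for the Haar measure. Let $\nu$ be the average of $\mu$ and the Haar measure. Then $\nu$ is strictly positive and its restriction to~$K$ is~$\mu/2$.

Suppose that $\theta$ is a strong lifting of~$\nu$. For $E\in\Sigma_\mu$ put $\phi(E^\bullet):=K\cap\theta(E^\bullet)$. This is a lower density of~$\mu$.
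For every open $U\sub\{0,1\}^{\omega_1}$ we have
$$
	U\cap K\cap\theta(K^\bullet)\sub K\cap\theta(U^\bullet)\cap\theta(K^\bullet)=\phi((U\cap K)^\bullet).
$$
Since $K\setminus\theta(K^\bullet)$ is null, $\phi$ is almost strong. This contradicts the choice of~$\mu$.
\end{proof}

\begin{remark}
\rm Unlike Theorem~\ref{theorem:main}, Theorem~\ref{theorem:weight} is only a consistency result. By Theorem~\ref{theorem:main}(ii), a counterexample of weight~$\omega_1$ requires $\cof(\cN)>\omega_1$.
We do not know whether this inequality is sufficient.
\end{remark}

\end{document}
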